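# Rank-one covectors and separating coordinates for r-matrix systems

Claude

*Autonomous unpublished manuscript*

**Abstract:** Harnad and Hurtubise related three spaces by maps which are Poisson for a whole linear family of brackets: a space of Lax matrices, a space of sheaves on spectral curves, and the Hilbert scheme of points of a surface. We give a shorter proof, which treats the rational, trigonometric and elliptic r-matrices together. The separating points are the points where an $r\times(r+1)$ matrix drops rank. Their differentials are therefore matrices of rank one, and the corresponding Hamiltonian vector field visibly moves one point and fixes the others.

## 1. Introduction

The purpose of this note is to give a short proof of the two theorems of Harnad and Hurtubise [HH] on multi-Hamiltonian r-matrix systems. These concern three "levels", defined in section 2:

- (a) a space $\mathcal M$ of $r\times r$ Lax matrices with a polar divisor of degree $n$;
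- (b) a space $\mathcal N$ of pairs $(S,L)$, where $S$ is a spectral curve of arithmetic genus $g$ in a surface $T$, and $L$ is a sheaf on $S$;
- (c) the Hilbert scheme $\mathrm{Hilb}^g(T)$.

**Theorem 1.** *A vector space $W$ parametrises a linear family of Poisson structures on each level. Its dimension is $n+3$ for the rational r-matrix, and $n+1$ for the trigonometric and elliptic ones. For every non-zero element of $W$:*

1. *the map $\mathcal M\to\mathcal N$ is the quotient by a group of automorphisms, and is Poisson;*
2. *the divisor map from $\mathcal N$ to $\mathrm{Hilb}^g(T)$ is Poisson, and is generically a local isomorphism on symplectic leaves;*
3. *the structure on $\mathrm{Hilb}^g(T)$ is non-degenerate on a dense open set, and the coordinates of the $g$ points are Nijenhuis coordinates for the family.*

**Theorem 2.** *Over the generic spectral curves, $(S,L)\mapsto S$ is a Lagrangian fibration for every non-zero element of $W$. Its fibres are the joint level sets of the Casimirs of all the structures in the family.*

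For the rational r-matrix, the separating coordinates were obtained by Adams, Harnad and Hurtubise [AHH] for the linear bracket, and by Scott [Sc] and Gekhtman [Ge] for the quadratic one, following Sklyanin (see [Sk]). The elliptic and trigonometric cases are due to Hurtubise and Kjiri [HuK] and Hurtubise and Markman [HuMa]. The proof in [HH] follows [HuMa] and consists of two computations. First, the Mukai tensor is written on Čech hypercocycles and brought to r-matrix form, case by case, using a splitting of the loop algebra. Second, $L$ is extended to a neighbourhood of $S$ and resolved in another way, and the tensor is recomputed by residues on $S$.

From the first computation we keep the principle that the Poisson tensor is multiplication by $a+b\phi$, which is due to [Ma], [HuMa] and [HH]. We test it only on simple poles, where the comparison with the r-matrix is one commutator identity for all three cases.

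The second computation is replaced by linear algebra, and this is the main simplification. As in Sklyanin's recipe [Sk], a point of the divisor is a point at which a left eigenvector $w$ of $\phi$ annihilates a given section $\gamma$. We show that, away from that point, its coordinates generate flows $\dot\phi=(a+b\phi)\gamma\omega$, with $\omega$ a row vector. The left eigenvectors at the other points annihilate this, so the other points do not move. The same mechanism is familiar in control theory, where the Hautus rank test shows that feedback cannot move an uncontrollable mode. Deforming a bundle by rank-one polar parts is also a feature of Krichever's work [Kr].

Section 2 constructs the levels and the maps and proves Theorem 2. Section 3 completes the proof of Theorem 1, and section 4 gives an example.

## 2. The three levels

### a) Lax matrices and their brackets

Fix $r\ge2$ and $n\ge1$. In each case there is a curve $\Sigma$, an open set $\Sigma^\circ$ with an additive local coordinate $x$, a rank $r$ bundle $E$, and a line bundle $N=\mathcal O(D)$ with $D$ effective of degree $n$. Near a point of $\Sigma^\circ$ we trivialise these bundles without comment.

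*i) Rational case.* Here $\Sigma=\mathbb P^1$, $\Sigma^\circ=\mathbb C$, $D=n\cdot\infty$, and $E$ is trivial. The phase space $\mathcal M=H^0(\mathrm{End}\,E\otimes N)$ consists of the matrix polynomials $\phi=\phi_0+\dots+\phi_nx^n$. The space $W$ consists of pairs $(a,b)$, with $a$ a polynomial of degree at most $n+1$ and $b$ a constant. Put $R_yX=X/(x-y)$. In the formulae below, read $E_c=E$ and omit all terms involving $c$.

*ii) Elliptic and trigonometric cases.* Here $\Sigma$ is a smooth or nodal cubic, $\Sigma^\circ\supset D$ is its group of smooth points, and $dx$ trivialises the dualising sheaf $K_\Sigma$. The bundle $E$ is stable of degree one. We use the following standard facts ([At], [Od], [BK]).

- The stable bundles of rank $r$ and degree one are the $E_c=E\otimes\mathcal O([c]-[0])$, $c\in\Sigma^\circ$.
- One has $h^0(E_c)=1$ and $H^0(sl\,E)=H^1(sl\,E)=0$.
- One has $E=\rho_*J$, where $\rho$ is a cyclic étale cover of degree $r$, and the line bundle $J$ has degree one on one component and zero on any others.

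Set $\mathcal M=\Sigma^\circ\times H^0(\mathrm{End}\,E\otimes N)$, with points $(c,\phi)$, and $W=H^0(N)\oplus\mathbb C$, with points $(a,b)$. For $y\in\Sigma^\circ$, let $R_yX$ be the unique section of $sl\,E$ whose only singularity is a simple pole at $y$ with residue $X-\frac1r(\operatorname{tr}X)\mathbb I$.

In all cases the r-matrix is the tensor $R(x,y)$ defined by $\operatorname{tr}_2\big(R(x,y)(\mathbb I\otimes X)\big)=(R_yX)(x)$. It is skew and satisfies the classical Yang–Baxter equation ([FT], [BG]). Put
$$\psi=a\mathbb I+b\phi,\qquad \phi^{(1)}=\phi(x)\otimes\mathbb I,\qquad \phi^{(2)}=\mathbb I\otimes\phi(y).$$
The brackets of level (a) are
$$\{\phi^{(1)},\phi^{(2)}\}=\big[\,a(y)\phi^{(1)}+a(x)\phi^{(2)}+b\,\phi^{(1)}\phi^{(2)},\,R\,\big],\qquad \{c,\phi\}=\psi/r. \tag{2.1}$$
Up to signs and constant normalisations, these are the brackets of [HH, (2.8), (2.13), (2.14)]. For $b\ne0$ they say that $\psi$ obeys Sklyanin's bracket $b[\psi^{(1)}\psi^{(2)},R]$, and that $c$ generates the rescaling of $\psi$, which preserves that bracket. So the Jacobi identity holds for $b\neq0$, and by continuity for $b=0$.

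We write $\Lambda$ for the Poisson tensor, with the convention $\Lambda(dH)=\{\cdot,H\}$. The commutator in (2.1) equals
$$\psi^{(1)}[\phi^{(2)},R]+[\phi^{(1)},R]\,\psi^{(2)}.$$
Hence the Hamiltonian $\operatorname{tr}(X\phi(y))$ generates the flow
$$\dot\phi=\psi\,R_y[X,\phi(y)]+\big[\phi,R_y(\psi(y)X)\big],\qquad \dot c=\tfrac1r\operatorname{tr}(\psi(y)X). \tag{2.2}$$

### b) Spectral sheaves and the Mukai bracket

Let $\pi:T\to\Sigma$ be the total space of $N$, with fibre coordinate $z$, so that $K_T=\pi^*(K_\Sigma\otimes N^{-1})$. An element of $W$ defines the Poisson structure $\theta\,\partial_x\wedge\partial_z$ on $T$, where $\theta=a+bz$. A point of $\mathcal M$ defines the curve $S=\{\det(\phi-z\mathbb I)=0\}$ and a sheaf $L$ on it:
$$0\to\pi^*(E_c\otimes N^{-1})\xrightarrow{\ \phi-z\mathbb I\ }\pi^*E_c\to L\to0. \tag{2.3}$$
Let $\mathcal N$ be the space of isomorphism classes of these sheaves.

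Since $\pi$ is affine, giving $L$ is the same as giving $\pi_*L=E_c$ together with the action $\phi$ of $z$ [BNR]. Thus $\mathcal N=\mathcal M/G$. In the rational case $G=PGl(r,\mathbb C)$. In the other cases $G$ is the finite group of isomorphisms $E\cong E_e$ taken up to scale (determinants force $re=0$). It acts freely, translating $c$ and conjugating $\phi$; in [HH] it is absorbed by labelling each bundle by its determinant.

As $H^1(\mathrm{End}\,E)=H^1(\mathcal O)$, every first-order deformation of $L$ comes from $\mathcal M$. At a simple sheaf, $\mathcal N$ is smooth, with tangent space $\mathrm{Ext}^1(L,L)$ and, by Serre duality, cotangent space $\mathrm{Ext}^1(L,L\otimes K_T)$. The *Mukai tensor* ([Mu], [Ty], [Bo1]) is the map from the latter to the former induced by $\theta:L\otimes K_T\to L$.

We write such extensions with simple poles. Let $M$ be a line bundle on $\Sigma$. A *pair* $(B,\eta)$ consists of finitely many germs $B$ of $\mathrm{End}\,E\otimes M$, with simple poles at points of $\Sigma^\circ$, and a meromorphic section $\eta$ of $\mathrm{End}\,E\otimes M\otimes N$, such that $\eta+[\phi,B]$ has no poles. We set $B=0$ elsewhere. Equip $(E_c\otimes M)\oplus E_c$ with the field $\left(\begin{smallmatrix}\phi&\eta\\0&\phi\end{smallmatrix}\right)$, and take $\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$ as a new frame at the poles. The field becomes regular, and we obtain a class in $\mathrm{Ext}^1(L,L\otimes\pi^*M)$. This class depends on $B$ only through its polar part. It is unchanged by the change of splitting $(B,\eta)\mapsto(B-A,\eta+[\phi,A])$, for a global meromorphic $A$.

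*Tangent pairs* have $M=\mathcal O$, and are first-order deformations. In the new frames, the field and a section $s$ which is held fixed away from the poles vary by
$$\dot\phi=\eta+[\phi,B],\qquad \dot s=-Bs. \tag{2.4}$$
By the group law, a vector $(\dot c,\dot\phi)$ on $\mathcal M$ gives the pair $(\dot c\,\mathbb I/(x-y),\dot\phi)$, for any $y\in\Sigma^\circ$.

*Cotangent pairs* $(C,\xi)$ have $M=K_\Sigma\otimes N^{-1}$; we suppress the factor $dx$. In the rational case we also allow $\xi\,dx$ a simple pole at infinity. The function $\operatorname{tr}\xi$ has no poles, so it is constant. The pair defines a covector on $\mathcal M$:
$$(\dot c,\dot\phi)\mapsto \operatorname{Res}\operatorname{tr}(C\dot\phi)-\dot c\operatorname{tr}\xi, \tag{2.5}$$
where Res is the sum of the residues in $\Sigma^\circ$. Since $\xi$ is determined by its polar parts and its trace, every cotangent pair is a linear combination of the *basic pairs*
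$$\Big(\frac X{x-y},\,R_y[X,\phi(y)]\Big)\qquad\text{and, in case ii),}\qquad(0,-\mathbb I/r).$$
These represent $d\operatorname{tr}(X\phi(y))$ and $dc$, which span $T^*\mathcal M$.

**Lemma (2.6).** *If the covector (2.5) is pulled back from $\mathcal N$, then $(C,\xi)$ defines a class in $\mathrm{Ext}^1(L,L\otimes K_T)$, and (2.5) is the Serre pairing with this class.*

*Proof:* In the rational case, (2.5) takes the value $\operatorname{Res}\operatorname{tr}(\xi A)$ on $\dot\phi=[\phi,A]$, for $A$ constant. If these values vanish, then $\xi\,dx$ is regular at infinity. This gives the first claim.

The second is the usual compatibility of duality with $\pi_*$ (compare [BBG]). By (2.3), $\mathrm{Ext}^2(L,L\otimes K_T)$ is a quotient of $H^1(\mathrm{End}\,E\otimes K_\Sigma)$. Take $(B,\eta)=(\dot c\,\mathbb I/(x-y),\dot\phi)$, with $y$ not a pole of $C$. The Yoneda product is the obstruction to combining the two extensions into a three-step one. Place the two pairs above the diagonal of $3\times3$ block matrices and change frames as before. The only poles left are in the corner of the field, and are those of $\xi B-C\eta$. Up to an overall sign, which is a convention, the product is therefore the class of the polar part $u=C\eta-\xi B$. Its trace, computed with (2.3), is
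$$\operatorname{Res}\ \frac1{2\pi i}\oint\operatorname{tr}\big(u\,(z\mathbb I-\phi)^{-1}\big)\,dz=\operatorname{Res}\operatorname{tr}u,$$
the contour surrounding the eigenvalues of $\phi$. This is (2.5). ∎

**Proposition (2.7).** *For every cotangent pair, the vector $\Lambda(C,\xi)$ induces the deformation $(\psi C,\psi\xi)$. Consequently $\mathcal M\to\mathcal N$ carries $\Lambda$ to the Mukai tensor.*

*Proof:* In the rational case $\psi\xi=O(x^n)$ at infinity, so $(\psi C,\psi\xi)$ is a tangent pair in every case. It suffices to check the basic pairs. For $(0,-\mathbb I/r)$, the claim is the relation $\{\phi,c\}=-\psi/r$. For the other pair, change the splitting by $A=R_y(\psi(y)X)$. This turns $(\psi C,\psi\xi)$ into $(\dot c\,\mathbb I/(x-y),\dot\phi)$, with $\dot c$ and $\dot\phi$ given by (2.2).

Finally, $\pi_*$ takes multiplication by $\theta$ to multiplication by $\psi$. So the Mukai tensor also sends the extension $(C,\xi)$ to $(\psi C,\psi\xi)$. ∎

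This proves part 1 of Theorem 1. It also shows that the Mukai tensor is Poisson, even when $T$ is singular.

### c) The divisor map

Call $S$ *good* if it is integral, smooth over $\Sigma^\circ$, and has $r$ distinct points over $\Sigma\setminus\Sigma^\circ$ when that set is non-empty. Then $L$ is a line bundle on $S$. Let $\mathcal N^\circ\subset\mathcal N$ be the locus of good curves.

**Lemma (2.8).** *$\mathcal N^\circ$ is open and dense. Its fibre over a given curve is Zariski open in a component of $\mathrm{Pic}(S)$.*

*Proof:* The second claim holds because triviality, or stability, of $\pi_*L$ is an open condition. Goodness is also Zariski open, so for the first claim one example suffices.

Write $E=\rho_*J$, using the trivial cover and $J=\mathcal O$ in the rational case, and let $\sigma$ generate the deck group. The $rn\geq2$ zeros of a map $f:\sigma^*J\to J\otimes\rho^*N$ can be chosen freely on their components, subject at most to Abel's relation on their sum. Choose them with distinct images in $\Sigma^\circ$. The spectral curve of $\phi=\rho_*f$ is $z^r=\prod_k(\sigma^k)^*f$. The right side has simple zeros, all in $\Sigma^\circ$, so this curve is good. ∎

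In case ii), let $\gamma$ span $H^0(E_c)=H^0(L)$, and let $Z$ be its divisor on $S$. Since $\chi(L)=1$, the degree of $Z$ is $g$.

In the rational case, choose one of the points $q_1,\dots,q_r$ over infinity, say $q_1$. As in [HH, §4], this choice is made locally on $\mathcal N^\circ$, or on an $r$-sheeted cover. Let $\gamma$ be the corresponding eigenvector of $\phi_n$. Up to scale, it is the only section of $L$ vanishing at $q_2,\dots,q_r$. Write its divisor as $Z+q_2+\dots+q_r$. Since $\chi(L)=r$, the degree of $Z$ is again $g$.

The *divisor map* is $(S,L)\mapsto Z\in\mathrm{Hilb}^g(T)$. In the nodal case we use the smooth locus of $T$, and restrict to divisors lying in it. At a sum of distinct points $p_\mu=(x_\mu,z_\mu)$, the structure of level (c) is $\sum_\mu\theta(p_\mu)\,\partial_{x_\mu}\wedge\partial_{z_\mu}$. It extends over the Hilbert scheme [Bo2].

**Proposition (2.9).** *The divisor map is Poisson for every element of $W$.*

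*Proof:* By Lemma (2.8), the points of $Z$ can be moved freely a short distance along $S$. By continuity we may therefore assume that they lie over $g$ distinct points of $\Sigma^\circ$.

*Step 1: the motion of a point.* Over $\Sigma^\circ$, the cokernel of the $r\times(r+1)$ matrix
$$\Gamma(x,z)=\big(\,\phi(x)-z\mathbb I\ \ \ \gamma(x)\,\big)$$
is $L/\mathcal O\gamma\cong\mathcal O_Z$. So $Z$ is the scheme where $\Gamma$ drops rank. At $p\in Z$, the left kernel of $\Gamma$ is spanned by one row vector $w$, and there
$$w\gamma=0,\qquad w\psi=\theta(p)\,w.$$
The right kernel $U$ has dimension two. To $u=(v,t)\in U$ we attach the covector
$$\alpha_u=-w\,d\Gamma\,u=m\,dz-\ell\,dx\ \in T_p^*T,\qquad m=wv,\quad \ell=w(\phi'v+t\gamma').$$

These covectors fill $T_p^*T$. Indeed, suppose a vector $\partial$ is killed by all of them. Then the row $w\,\partial\Gamma$ vanishes on $U$, so it equals $-\dot w\,\Gamma$ for some $\dot w$. Thus $\partial$ is tangent to the reduced scheme $Z$, and is zero.

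Now differentiate $w\Gamma(p)=0$ along any deformation and multiply by $u$. The term in $\dot w$ drops out, leaving
$$\alpha_u(\dot p)=w(\dot\phi\,v+t\dot\gamma). \tag{2.10}$$

*Step 2: the covector as a pair.* Take $p=p_1$. Choose a meromorphic section $\omega$ of $E_c^*$ whose only pole is simple, at $x_1$, with residue $w$. In the rational case take $\omega=w/(x-x_1)$. In case ii), $\omega$ exists by Serre duality on $\Sigma$, because $w$ annihilates $H^0(E_c)=\mathbb C\gamma$. Put
$$C=\frac{vw}{x-x_1},\qquad \xi=t\,\gamma\,\omega. \tag{2.11}$$
This is a cotangent pair, since $[\phi(x_1),vw]=-t\gamma(x_1) w$. We claim that it generates the same flow on $\mathcal N$ as the covector (2.10).

In case ii), write a tangent vector as $(\dot c\,\mathbb I/(x-y),\dot\phi)$ with $y\ne x_1$. Away from $y$ the frames are unchanged, and $\dot\gamma$ is a meromorphic section of $E_c$ with polar part $\dot c\,\gamma/(x-y)$. The residue theorem for $\omega\dot\gamma\,dx$ gives $t\,w\dot\gamma(x_1)=-\dot c\operatorname{tr}\xi$. So (2.10) is exactly (2.5).

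In the rational case $\dot\gamma$ is linear in $\dot\phi_n$, so (2.10) and (2.5) differ by a covector $\operatorname{tr}(X\dot\phi_n)$. Dividing (2.2) by $y^n$ and letting $y\to\infty$ shows that this covector generates a multiple of $[\phi,X]$, which is zero on $\mathcal N$. The claim follows.

*Step 3: the flow.* By Proposition (2.7), the flow is the deformation $(\psi C,\psi\xi)$. Since $C\gamma$ is holomorphic, $\gamma$ remains a section of the deformed bundle. In the rational case $\xi\gamma=0$, so $\gamma$ also remains an eigenvector at infinity. By (2.4),
$$\dot\phi=\psi\,(\xi+[\phi,C]),\qquad \dot\gamma=-\psi\,C\gamma.$$

At another point $p_\mu$, with left kernel $w_\mu$, we have $C=0$. So $\dot\gamma=0$ and
$$w_\mu\dot\phi=t\,\theta(p_\mu)\,(w_\mu\gamma)\,\omega=0.$$
By (2.10), $p_\mu$ does not move.

At $p_1$, apply (2.10) to a second element $\tilde u=(\tilde v,\tilde t)$ of $U$. The matrices $\xi+[\phi,C]$ and $C\gamma$ are holomorphic at $x_1$, so we may replace $w\psi$ by $\theta(p_1)w$. As $x\to x_1$,
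$$w\xi\tilde v\to t\,(w\gamma')\,\tilde m,\qquad w[\phi,C]\tilde v\to(w\phi'v)\,\tilde m-m\,(w\phi'\tilde v),\qquad \tilde t\,wC\gamma\to m\,\tilde t\,(w\gamma').$$
Adding the first two and subtracting the third gives
$$\alpha_{\tilde u}(\dot p_1)=\theta(p_1)\,(\ell\tilde m-m\tilde\ell).$$
That is, $\dot x_1=\theta m$ and $\dot z_1=\theta\ell$. These are Hamilton's equations on $T$ for the covector $m\,dz-\ell\,dx$. ∎

**Remark.** In [HH] one may also twist $L$ by a line bundle defined near $S$ before taking its divisor. Such a twist commutes with Serre duality and with multiplication by $\theta$, so it preserves the Mukai tensor. The proposition therefore covers these variants too.

### d) The integrable system

Fix a non-zero element of $W$ and a point of $\mathcal N^\circ$. Let $F$ be the kernel of the differential of $(S,L)\mapsto S$, and $F^\perp$ its annihilator. By Cayley–Hamilton, a deformation with constant characteristic polynomial is a deformation of $L$ as a line bundle on $S$. So $F=H^1(S,\mathcal O)$, of dimension $g$.

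**Proposition (2.12).** *We have $\Lambda(F^\perp)=F$ and $\Lambda^{-1}(F)=F^\perp$. Hence $\Lambda$ has rank $2g$ on $\mathcal N^\circ$, and the fibres are Lagrangian in the symplectic leaves.*

*Proof:* Let $p\in S$ be an unramified point over $y\in\Sigma^\circ$, and let $z_p$ be the corresponding eigenvalue of $\phi(y)$. The differentials $dz_p$ span $F^\perp$. If $X$ is the spectral projector onto the sheet through $p$, then $dz_p$ is represented by the pair $(X/(x-y),0)$. Proposition (2.7) gives
$$\Lambda(dz_p)=\theta(p)\,e_p,$$
where $e_p\in H^1(S,\mathcal O)$ is the class of the polar part $1/(x-y)$ at $p$.

As $S$ is integral and $r\ge2$, $\theta$ has finitely many zeros on $S$. The $e_p$ with $\theta(p)\ne0$ span $H^1(S,\mathcal O)$, since a regular differential annihilating them has infinitely many zeros. Thus $\Lambda(F^\perp)=F$.

By skew-symmetry, $\Lambda(\alpha)\in F$ exactly when $\alpha$ kills $\Lambda(F^\perp)=F$. The rank is therefore $\dim F+\operatorname{codim}F^\perp=2g$. Finally, $F$ is isotropic because $F^\perp$ kills $\Lambda(F^\perp)$. ∎

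**Proposition (2.13).** *The joint level sets in $\mathcal N^\circ$ of the Casimirs of the family are the fibres of $(S,L)\mapsto S$.*

*Proof:* The fibres are connected by Lemma (2.8) and tangent to the leaves by Proposition (2.12). So every Casimir is constant on them.

Conversely, take $b=1$. Away from its poles, the deformation $(\psi C,\psi\xi)$ has $\dot\psi=\psi\xi$. The logarithmic derivative of $\det\psi$ along it is thus the constant $\operatorname{tr}\xi$. So the ratios $\det\psi(x)/\det\psi(y)$ are Casimirs, and they fix the intersection of $S$ with the graph $z=-a(x)$. As $a$ varies, these graphs cover $T$ over $\Sigma^\circ\setminus D$. Hence the Casimirs determine $S$. ∎

Propositions (2.12) and (2.13) prove Theorem 2.

## 3. Nijenhuis coordinates

The structure of level (c),
$$\Lambda_\theta=\sum_\mu\theta(p_\mu)\,\frac{\partial}{\partial x_\mu}\wedge\frac{\partial}{\partial z_\mu}, \tag{3.1}$$
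is non-degenerate when the $p_\mu$ are distinct points over $\Sigma^\circ$ at which $\theta\neq0$. By Lemma (2.8), this holds on a dense open subset of every fibre of $\mathcal N^\circ$, and so of every symplectic leaf. A Poisson map to a symplectic manifold is a submersion on each leaf. Here the leaf and the target both have dimension $2g$, so the divisor map is a local isomorphism there. With Proposition (2.9), this proves part 2 of Theorem 1.

As in [HH], we call coordinates *Nijenhuis* for two structures $\Lambda_\theta,\Lambda_{\theta'}$, the second non-degenerate, if their differentials are eigenvectors of $\Lambda_{\theta'}^{-1}\Lambda_\theta$. By (3.1), both $dx_\mu$ and $dz_\mu$ are eigenvectors, with eigenvalue $\theta(p_\mu)/\theta'(p_\mu)$. The coordinates do not depend on $\theta$ or $\theta'$. This proves part 3, and completes the proof of Theorem 1.

**Remark.** Part 3 is a statement about level (c), as it is in [HH, Theorem 1]. We do not claim the extension to $\mathcal N$ in [HH, Proposition (3.5)], which cannot hold as stated. For independent $\theta,\theta'$, a linear relation between $\Lambda_\theta(dx_\mu)$ and $\Lambda_{\theta'}(dx_\mu)$ on $\mathcal N^\circ$ would put $dx_\mu$ in the kernel of a non-zero member of the family. It would then lie in $F^\perp$ by Proposition (2.12), whereas $x_\mu$ varies along the fibres.

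## 4. An example: the rational case in rank two

Take $r=2$, $(a,b)=(1,0)$ and $\gamma=(1,0)^T$. Then $w=(0,1)$, and the divisor is given by
$$\phi_{21}(x_\mu)=0,\qquad z_\mu=\phi_{22}(x_\mu).$$
For the covector $dx_\mu$, the pair (2.11) is
$$C=-\frac{1}{\phi_{21}'(x_\mu)(x-x_\mu)}\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad \xi=\big(z_\mu-\phi_{11}(x_\mu)\big)\,C.$$
The flow $\dot\phi=\xi+[\phi,C]$ has
$$\dot\phi_{21}=0,\qquad \dot\phi_{22}=-\frac{\phi_{21}(x)}{\phi_{21}'(x_\mu)(x-x_\mu)}.$$
So $\dot x_\nu=0$ and $\dot z_\nu=-\delta_{\mu\nu}$. In this case Step 3 reduces to Lagrange interpolation.
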